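\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\hl}{\hat\lambda}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{A Sphere-Packing Bound for Soft Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
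\maketitle

\begin{abstract}
Yagli and Cuff found the exact total variation exponent with which an i.i.d.\ random codebook approximates a given product distribution at a channel output. They left open whether optimized codebooks do better. We prove a sphere-packing converse that matches their exponent up to a critical rate in several settings. On every non-degenerate discrete memoryless channel, it holds for all random ensembles with i.i.d.\ columns, however dependent the codewords are, and for all codes when a vanishing random fraction of the symbols is observed. The method also gives the exact exponent of the best codes for the on--off Poisson channel up to the critical rate, and for the infinite-bandwidth Gaussian channel at every rate.

The converse does not extend to all fully observed block codes. We exhibit a positive, invertible ternary channel on which optimized codebooks beat the random coding exponent at every rate above the mutual information. The optimal block exponent of a general channel remains open.
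\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{oft} covering is the fact that a codebook of rate above the mutual information can make the output of a memoryless channel look as though the input were i.i.d. It first appeared in Wyner's work on common information \cite{wyner}, and it now underlies the standard achievability proofs for secrecy and channel synthesis \cite{hayashi06,cuff}. Han and Verd\'u \cite{hanverdu} studied the best codebooks for this task under the name of resolvability.

For random codebooks, the speed of convergence is well understood. Exponential bounds in total variation were given in \cite{hayashi06,cuff,hayashi13}, and exact exponents under relative entropy and R\'enyi divergence in \cite{parizi,yutan}. Yagli and Cuff \cite{yc} proved that the expected total variation distance of the i.i.d.\ ensemble has the exponent
\begin{align}\label{eq:yc}
\max_{\lambda\in[1,2]}\frac{\lambda-1}{\lambda}\big(R-I_\lambda(P,W)\big),
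\end{align}
where $I_\lambda$ is Sibson's information. Sharper asymptotics and quantum versions followed \cite{yassaee,chenggao,cglq}.

Much less is known about optimal codebooks, whose exponent is singled out in \cite{yc} as the harder problem. Watanabe and Hayashi \cite{wh} proved the strong converse for a fixed product target. The closest work to ours is that of He, Pradhan and Winter \cite{hpw}. They found the strong converse exponent, improved on random coding for noiseless channels and at high rates, and gave an upper bound on the error exponent. To our knowledge, no earlier converse shows that \eqref{eq:yc} is optimal for general noisy channels, even among linear or other structured ensembles. Throughout, the target is a single product distribution. The counting arguments that apply to the worst-case input \cite{hanverdu} are therefore unavailable.

The obstacle is cancellation. At the outputs that determine \eqref{eq:yc}, the most likely codeword supplies only an exponentially small share of the output probability. A converse must show that the other codewords cannot be arranged to offset this share. In \cite{yc}, that step relies on the independence of the codewords.

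We replace independence by two arguments. First, the outputs are revealed one at a time through a tilted channel, until the posterior distribution of the message shows a detectable bias or the message can be guessed. Second, an even power of that bias is measured on unused symbols, so that the contributions of different codewords cannot cancel. This gives the expression \eqref{eq:yc} with $\lambda$ ranging over $[1,\infty)$. As in channel coding \cite{sgb}, the two bounds meet on one side of a critical rate.

Several ingredients have precedents. The tilted channel is in the spirit of Haroutunian \cite{haroutunian}. Our measure of bias is essentially the discrimination norm of \cite{fpv}, and the stopping rule resembles those in memory lower bounds for learning \cite{raz}. The positivity of even moments is the familiar obstruction to extending exchangeable sequences \cite{df}. Models in which only some code symbols are observed go back to \cite{ow,stv}.

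Section~\ref{sec:def} gives the definitions and Section~\ref{sec:main} the results. Section~\ref{sec:lower} proves the lower bounds on the exponents, and Sections~\ref{sec:upper} and~\ref{sec:others} prove the upper bounds. Section~\ref{sec:comp} compares optimal block codes with random ones. Two lemmas are proved in the appendices.

\section{Notation and Definitions}\label{sec:def}

Logarithms are natural, $[M]=\{1,\dots,M\}$, and $[u]_+=\max\{u,0\}$. We write $\|\cdot\|_1$ for the unnormalized total variation distance, $D$ for relative entropy, and $D_\lambda$ for R\'enyi divergence. For an order $\lambda\ge1$, put $\hl=1-1/\lambda$. A channel $W\colon\cX\to\cY$ has finite alphabets unless stated otherwise, and $PW$ is its output distribution under the input $P$.

\begin{definition}[Sibson's Information \cite{sibson}]
For $\lambda\ge1$, let
\begin{align}
G_\lambda(P,W)=\sum_y\Big(\sum_xP(x)W(y|x)^\lambda\Big)^{1/\lambda}.
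\end{align}
For $\lambda>1$, let $I_\lambda(P,W)=\hl^{-1}\log G_\lambda(P,W)$. Its limit $I_1(P,W)$ is the mutual information.
\end{definition}

The function $I_\lambda$ is nondecreasing in $\lambda$, and $1\le G_\lambda\le|\cY|$. Several inputs may produce the same target, so we optimize over them.

\begin{definition}[Non-Degenerate Pair]
A pair $(W,Q)$ is non-degenerate if $Q=PW$ for some $P$, and $W(\cdot|x)\ne Q$ for every $x$. For such a pair, let
\begin{align}
G^*_\lambda=\min_{P:\,PW=Q}G_\lambda(P,W),\qquad I^*_\lambda=\min_{P:\,PW=Q}I_\lambda(P,W).
\end{align}
\end{definition}

If $W(\cdot|x)=Q$ for some $x$, a single codeword reproduces the target exactly.

\begin{definition}[Exponents of a Profile]
A profile is a function $F\colon[1,\infty)\to[0,\infty)$ with $F(1)=0$. Its random coding exponent, sphere-packing exponent and critical rate are
\begin{align}
\Er^F(R)=\sup_{1\le\lambda\le2}\{\hl R-F(\lambda)\},\qquad
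\Esp^F(R)=\sup_{\lambda\ge1}\{\hl R-F(\lambda)\},
\end{align}
and $\Rcr^F=\sup\{R\ge0:\Er^F(R)=\Esp^F(R)\}$. The superscript is omitted when $F(\lambda)=\log G^*_\lambda$.
\end{definition}

Thus $\Er$ is \eqref{eq:yc} maximized over the inputs that produce $Q$. Both exponents are nonnegative and $1$-Lipschitz in $R$.

\begin{rem}\label{rem:critical}
The lines with $\lambda\le2$ have slope at most $1/2$, and the others have slope at least $1/2$. Hence $\Er^F(R)=\Esp^F(R)$ for every $R\le\Rcr^F$. If $F(\lambda)/\hl$ is nondecreasing, then $\Rcr^F\ge2F(2)$. In particular, $\Rcr\ge I_2^*$, while $\Er(R)>0$ for $R>I_1^*$.
\end{rem}

\begin{definition}[Sampled Distance]
An $(N,M)$ code $\sC$ consists of codewords $x_1,\dots,x_M\in\cX^N$, not necessarily distinct, and a prior $p$ on $[M]$. The prior is uniform unless stated otherwise. For $n\le N$, draw positions $U_1,\dots,U_n$ uniformly from $[N]$ without replacement, and let
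\begin{align}
\Delta_n(\sC)=\E\Big\|\sum_{k=1}^Mp_k\bigotimes_{t=1}^nW(\cdot|x_k(U_t))-Q^n\Big\|_1 .
\end{align}
\end{definition}

For $n=N$, this is the usual soft-covering error.

\begin{definition}[Block Exponents]
We write $E^-(R;W,Q)$ and $E^+(R;W,Q)$ for the lower and upper limits of $-\frac1n\log\min_{\sC}\Delta_n(\sC)$, where the minimum is over all $(n,\lceil e^{nR}\rceil)$ codes.
\end{definition}

\begin{definition}[Column-I.I.D.\ Ensemble]
A random $(n,M)$ code is column-i.i.d.\ if its columns $(x_1(i),\dots,x_M(i))$, $i\in[n]$, are i.i.d. Their common law on $\cX^M$ is arbitrary and may depend on $n$.
\end{definition}

This class contains the i.i.d.\ ensemble of \cite{yc}. It also contains linear codes with i.i.d.\ generator columns, whether dense or sparse, their random cosets, i.i.d.\ superposition codes, and polynomial codes evaluated at independent random points.

\section{Exact Resolvability Exponents}\label{sec:main}

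We first record a one-shot form of the known random coding bound; see \cite{hayashi13,yassaee,chenggao}.

\begin{lemma}\label{lem:rc}
Let $W$ have a finite input alphabet and a countable output alphabet, and let $X_1,\dots,X_M$ be i.i.d.\ with law $P$. For $\lambda\in[1,2]$,
\begin{align}
\E\Big\|\frac1M\sum_kW(\cdot|X_k)-PW\Big\|_1\le4M^{-\hl}G_\lambda(P,W).
\end{align}
\end{lemma}

The main result is a converse that makes no assumption on the code.

\begin{theorem}[Sphere-Packing Bound]\label{thm:main}
Let $(W,Q)$ be non-degenerate and let $R,\gamma>0$. There exist $\sigma\in(0,1)$ and $n_0$ such that, whenever $n_0\le n\le\sigma N$, every $(N,M)$ code with $M\le e^{nR}$ and any prior satisfies
\begin{align}\label{eq:main}
\Delta_n(\sC)\ge\exp\big(-n(\Esp(R)+\gamma)\big).
\end{align}
Moreover, if $N_n/n\to\infty$ and $0<R\le\Rcr$, then the minimum over all $(N_n,\lceil e^{nR}\rceil)$ codes satisfies
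\begin{align}\label{eq:exact}
\lim_{n\to\infty}-\frac1n\log\min_{\sC}\Delta_n(\sC)
=\max_{P:\,PW=Q}\ \max_{\lambda\in[1,2]}\frac{\lambda-1}{\lambda}\big(R-I_\lambda(P,W)\big).
\end{align}
\end{theorem}

In the next statement all $n$ symbols are observed, as in \cite{yc}.

\begin{corollary}[Optimal Ensembles]\label{cor:ens}
Let $(W,Q)$ be non-degenerate and let $R>0$. Every sequence of column-i.i.d.\ ensembles of $(n,\lceil e^{nR}\rceil)$ codes satisfies
\begin{align}
\limsup_{n\to\infty}-\frac1n\log\E[\Delta_n(\sC)]\le\Esp(R).
\end{align}
For $R\le\Rcr$, independent codewords attain this bound.
\end{corollary}

The next three theorems concern all codes, with the entire channel output observed. Let $W_\theta$ be $W$ followed by an erasure of probability $1-\theta$, and let $Q_\theta$ be $Q$ followed by the same erasure.

\begin{theorem}[Heavily Erased Channels]\label{thm:erase}
Let $(W,Q)$ be non-degenerate and let $F(\lambda)=G^*_\lambda-1$. For $R>0$,
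\begin{align}
\Er^F(R)\le\liminf_{\theta\downarrow0}\frac{E^-(\theta R;W_\theta,Q_\theta)}{\theta}
\le\limsup_{\theta\downarrow0}\frac{E^+(\theta R;W_\theta,Q_\theta)}{\theta}\le\Esp^F(R).
\end{align}
All four terms are equal for $R\le\Rcr^F$.
\end{theorem}

For a continuous-time channel, let $\Delta^*(T,R)$ be the infimum of the total variation distance to the target over all codes of $\lceil e^{TR}\rceil$ equiprobable waveforms on $[0,T]$.

\begin{theorem}[Poisson Channel]\label{thm:poisson}
Let $0\le a<c<b$ and $\pi=(c-a)/(b-a)$. Suppose that the waveforms are measurable functions $x\colon[0,T]\to\{a,b\}$, the output is a Poisson process of intensity $x(t)$, and the target is the Poisson process of constant intensity $c$. Put
\begin{align}
F(\lambda)=\big((1-\pi)a^\lambda+\pi b^\lambda\big)^{1/\lambda}-c .
\end{align}
For $R>0$, every limit point of $-\frac1T\log\Delta^*(T,R)$ as $T\to\infty$ lies in $[\Er^F(R),\Esp^F(R)]$. In particular, the limit is $\Er^F(R)$ for $R\le\Rcr^F$.
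\end{theorem}

\begin{theorem}[Infinite-Bandwidth Gaussian Channel]\label{thm:gauss}
Suppose that the output is $dY=x(t)\,dt+dB$ with $B$ a standard Brownian motion, the waveforms satisfy $\int_0^Tx(t)^2dt=2CT$ for a fixed $C>0$, and the target is the law of $B$. Then
\begin{align}\label{eq:gauss}
\lim_{T\to\infty}-\frac1T\log\Delta^*(T,R)=
\begin{cases}
(\sqrt R-\sqrt C)^2,& C<R\le4C,\\
R/2-C,& R\ge4C.
\end{cases}
\end{align}
\end{theorem}

The last theorem shows that Theorem~\ref{thm:main} fails in general for $n=N$.

\begin{theorem}[Improvement at Every Rate]\label{thm:beat}
Let $\cX=\cY=\{-1,0,1\}$, $Q=(\frac14,\frac12,\frac14)$, $g(x)=2x^2-1$, and
\begin{align}
W(y|x)=Q(y)\big(1+\tfrac12xy+\beta g(x)g(y)\big).
\end{align}
There are $\beta_0,c_*>0$ such that the following holds for $0<\beta\le\beta_0$. The channel is positive and invertible, $P=Q$ is the only input that produces $Q$, and
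\begin{align}
E^-(R;W,Q)\ge(1+c_*)\Er(R)\qquad\text{for every }R>I_1(Q,W).
\end{align}
\end{theorem}

\begin{rem}
The natural first attempt at a converse uses the outputs at which one codeword alone outweighs the target, since no cancellation is possible there. This loses too much. On the Gaussian channel, the transmitted codeword does so with probability exponent $(R-C)^2/(4C)$. At $R=4C$, that is $9C/4$, whereas the true exponent is $C$.
\end{rem}

\begin{exa}[Binary Symmetric Channel]
Take crossover probability $p<1/2$ and a uniform target, and let $h$ be the binary entropy. Then $G^*_\lambda=2^{\hl}(p^\lambda+(1-p)^\lambda)^{1/\lambda}$ and
\[
\Rcr=\log2-h\Big(\frac{p^2}{p^2+(1-p)^2}\Big).
\]
For $p=0.05$, Theorem~\ref{thm:main} and Corollary~\ref{cor:ens} give the exact exponent from the mutual information, about $0.714$ bits, up to about $0.973$ bits.

At high rates, $\Esp$ cannot be replaced by $\Er$. For a linear code with $M$ messages and uniform generator columns, a given nonempty set of columns sums to zero with probability $1/M$. The Fourier expansion of the output distribution then gives
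\[
\E[\Delta_n(\sC)]\le\frac1M\sum_{w\ge1}\binom nw(1-2p)^w\le\frac{(2-2p)^n}{M}.
\]
The exponent $R-\log(2-2p)$ equals $\Esp(R)$ for $R\ge\log2$.
\end{exa}

\begin{rem}
We do not determine $E^\pm(R;W,Q)$ for a fixed discrete channel such as the binary symmetric channel. Theorem~\ref{thm:beat} shows that a general answer must differ from \eqref{eq:yc}, even near the mutual information and even when the input is unique.
\end{rem}

\section{Proofs of the Lower Bounds in Theorems~\ref{thm:main}--\ref{thm:gauss}}\label{sec:lower}

The von Bahr--Esseen inequality \cite{vbe} states that $\E|\sum_k\xi_k|^\lambda\le2\sum_k\E|\xi_k|^\lambda$ for independent centered variables and $\lambda\in[1,2]$. For i.i.d.\ nonnegative variables $L_k$, it implies
\begin{align}\label{eq:vbe}
\E\Big|\frac1M\sum_{k=1}^ML_k-\E L_1\Big|\le4M^{-\hl}(\E L_1^\lambda)^{1/\lambda}.
\end{align}
Taking $L_k=W(y|X_k)$ and summing over $y$ proves Lemma~\ref{lem:rc}.

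For Theorem~\ref{thm:main} and Corollary~\ref{cor:ens}, draw all code symbols independently from an input that attains $G_\lambda^*$. Any $n$ distinct positions form an i.i.d.\ codebook, so $\E[\Delta_n(\sC)]\le4M^{-\hl}(G^*_\lambda)^n$. Optimizing $\lambda\in[1,2]$ gives the exponent $\Er(R)$.

For Theorem~\ref{thm:erase}, apply the same bound to $W_\theta$, using
\begin{align}\label{eq:Gerase}
G_\lambda(P,W_\theta)=1+\theta\big(G_\lambda(P,W)-1\big)
\end{align}
and $\log(1+u)\le u$.

For Theorem~\ref{thm:poisson}, divide $[0,T]$ into slots of length $\ell$. In each slot, independently, use the level $b$ with probability $\pi$ and the level $a$ otherwise. This input produces a slotwise mixture of Poisson processes. Its relative entropy from the target is $O(\ell^2)$ per slot, so it converges to the target in total variation as $\ell\downarrow0$ with $T$ fixed. The slot counts are sufficient statistics. For one slot, the counts $0$, $1$ and at least $2$ contribute $1-\ell c+O(\ell^2)$, $\ell(F(\lambda)+c)+O(\ell^2)$ and $O(\ell^2)$ to $G_\lambda$. Applying Lemma~\ref{lem:rc} and letting $\ell\downarrow0$ gives $\Delta^*(T,R)\le4M^{-\hl}e^{TF(\lambda)}$.

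For Theorem~\ref{thm:gauss}, use orthogonal waveforms. Under the target, their likelihood ratios are i.i.d.\ with mean one and $(\E L_1^\lambda)^{1/\lambda}=e^{(\lambda-1)CT}$. By \eqref{eq:vbe}, they attain $\max_{\lambda\in[1,2]}\hl(R-\lambda C)$, which is the right side of \eqref{eq:gauss}.

\section{Proof of the Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}

The first two subsections find a statistic that is biased by the transmitted codeword with probability about $e^{-n\Esp(R)}$. They are stated in a form that also covers the Poisson channel. The third subsection turns this bias into a test against the target.

\subsection{Experiments and Visibility}

An \emph{experiment} $\Gamma=(\Gamma_0,\Gamma_1,\dots,\Gamma_M)$ is a list of distributions on a finite set $\cZ$. Here $\Gamma_0$ is the law of one observation under the target, and $\Gamma_k$ is its law under message $k$. For a distribution $q$ on $[M]$, the quantity $G_\lambda(q,\Gamma)$ refers to the channel $k\mapsto\Gamma_k$.

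\begin{definition}[Admissible Class]
A class $\mathfrak E$ of experiments is admissible with profile $F$ if there are $d>0$ and $K<\infty$ for which the following hold.
\begin{enumerate}
\item[(A1)] $\|\Gamma_k-\Gamma_0\|_1\ge d$ for every $\Gamma\in\mathfrak E$ and $k\ge1$.
\item[(A2)] For every $\Gamma\in\mathfrak E$, some distribution $\omega$ satisfies $\Gamma_k\le K\omega$ for all $k\ge1$.
\item[(A3)] For every $\lambda>1$ and $\xi>0$, there is $\delta>0$ such that, for all $\Gamma\in\mathfrak E$ and all $q$,
\[
\Big\|\sum_kq_k\Gamma_k-\Gamma_0\Big\|_1\le\delta\quad\Longrightarrow\quad\log G_\lambda(q,\Gamma)\ge F(\lambda)-\xi .
\]
\end{enumerate}
\end{definition}

The sizes $M$ and $|\cZ|$ may be unbounded over the class. None of the constants below depends on them.

A \emph{probe} is a function $\varphi\colon\cZ\to[-1,1]$. The \emph{response} of message $k$ and the \emph{visibility} of $q$ are
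\begin{align}
r_k(\varphi)=\sum_z\big(\Gamma_k(z)-\Gamma_0(z)\big)\varphi(z),\qquad
\vis(q)=\max_\varphi\sum_kq_k|r_k(\varphi)| .
\end{align}
Responses lie in $[-2,2]$. Choosing $\varphi$ to be a sign function shows that, for every $\mathcal B\subseteq[M]$,
\begin{align}\label{eq:subset}
\Big\|\sum_{k\in\mathcal B}q_k(\Gamma_k-\Gamma_0)\Big\|_1\le\vis(q).
\end{align}
So if $q$ has low visibility, every set of messages with substantial mass nearly reproduces the target. Appendix~\ref{app:tilt} combines this with (A3) to construct a tilted channel.

\begin{lemma}\label{lem:tilt}
Let $\mathfrak E$ be admissible with profile $F$. Let $R>0$, $0<\epsilon\le1/2$ and $E=\Esp^F(R)+\epsilon$. There are $\kappa_0>0$ and $B\ge1$ with the following property. If $\Gamma\in\mathfrak E$ and $\vis(q)<\kappa_0$, there are distributions $V_1,\dots,V_M$ on $\cZ$ such that
\begin{align}\label{eq:cost}
V_k\le B\Gamma_k,\qquad D(V_k\|\Gamma_k)\le E\qquad\text{for every }k,
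\end{align}
and, with $\bar V=\sum_kq_kV_k$,
\begin{align}\label{eq:gain}
\sum_kq_k\sum_zV_k(z)\log\frac{\Gamma_k(z)}{\bar V(z)}\ge R-E-(5+R)\epsilon .
\end{align}
\end{lemma}

\subsection{Stopping When the Posterior Becomes Visible}

A \emph{sequential model} over $\mathfrak E$ has a message $J\sim p$ on $[M]$ and an experiment $\Gamma^h\in\mathfrak E$ for every history $h=z^t$ with $0\le t\le n$. Given $J=k$ and $Z^t=h$, the next observation has law $\Gamma_k^h$. Write $\PP$ for the resulting joint law and $r^h_k$ for the responses in $\Gamma^h$.

\begin{prop}\label{prop:stop}
Let $\mathfrak E$ be admissible with profile $F$, and let $R,\gamma>0$. There are $\kappa\in(0,1]$ and $n_0$ such that the following holds for $n\ge n_0$. Every sequential model with $M\le e^{nR}$ has a stopping time $\tau\le n$ of the observations and probes $\varphi^h$ such that, with $H=Z^\tau$,
\begin{align}\label{eq:stop}
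\PP\big[|r_J^H(\varphi^H)|\ge\kappa\big]\ge\exp\big(-n(\Esp^F(R)+\gamma)\big).
\end{align}
\end{prop}

\begin{proof}
Choose $\epsilon\in(0,1/2]$ with $(6+2R)\epsilon\le\gamma$. Take $E,\kappa_0,B$ from Lemma~\ref{lem:tilt}, and put $\kappa=\min\{\kappa_0/2,d,1\}$.

We define a second law $\tP$ recursively, starting with $J\sim p$. At a history $h$, let $q^h=\tP[J=\cdot\,|\,h]$. Stop if $h$ has length $n$, or if $q^h$ has visibility at least $\kappa_0$ in $\Gamma^h$. Otherwise, apply Lemma~\ref{lem:tilt} to $(\Gamma^h,q^h)$ and draw the next observation from $V^h_J$. We also stop at any history of $\tP$-probability zero. This defines $\tau$ on all observation sequences.

\emph{Case 1: $\tP[\tau<n]\ge\epsilon$.} At each terminal history of positive $\tP$-probability, use a probe that attains $\vis(q^h)$. Elsewhere use the zero probe. Responses are at most $2$ in absolute value. Hence, when the visibility is at least $\kappa_0$, the messages with $|r_k^h|\ge\kappa_0/2$ have $q^h$-mass at least $\kappa_0/4$. The event $\mathcal A$ on the left of \eqref{eq:stop} therefore satisfies $\tP[\mathcal A]\ge\epsilon\kappa_0/4$.

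Consider the log-likelihood ratio
\[
\Lambda=\log\frac{\tP(J,H)}{\PP(J,H)}=\sum_{t<\tau}\log\frac{V_J^{Z^t}(Z_{t+1})}{\Gamma_J^{Z^t}(Z_{t+1})}.
\]
Under $\tP$, given $(J,Z^t)$, each summand has mean at most $E$ and second moment at most $1+\log^2B$. This follows from \eqref{eq:cost} and the bound $u\log^2u\le1$ on $[0,1]$. The centered summands are martingale differences, so Chebyshev's inequality gives
\[
\tP[\Lambda>n(E+\epsilon)]\le\frac{1+\log^2B}{n\epsilon^2}.
\]
For large $n$, it follows that
\[
\PP[\mathcal A]\ge\tE\big[e^{-\Lambda}1_{\mathcal A}\big]\ge\frac{\epsilon\kappa_0}{8}e^{-n(E+\epsilon)},
\]
which implies \eqref{eq:stop}.

\emph{Case 2: $\tP[\tau<n]<\epsilon$.} At a terminal history $h$, let $\hat k(h)$ maximize $\PP(k,h)$ over $k$. Use the probe $\operatorname{sign}(\Gamma^h_{\hat k(h)}-\Gamma_0^h)$. By (A1), $\mathcal A$ occurs whenever $J=\hat k(H)$. Bounding a maximum by an average and applying Jensen's inequality, we get
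\begin{align}\label{eq:guess}
\PP[\mathcal A]\ge\sum_h\max_k\PP(k,h)\ge\tE\Big[\frac{\PP(J,H)}{\tP(H)}\Big]\ge\exp\tE\Big[\log\frac{\PP(J,H)}{\tP(H)}\Big].
\end{align}
Under $\tP$, the law of the next observation given $h$ is $\bar V^h$. The logarithm in \eqref{eq:guess} therefore equals
\[
\log p_J+\sum_{t<\tau}\log\frac{\Gamma_J^{Z^t}(Z_{t+1})}{\bar V^{Z^t}(Z_{t+1})}.
\]
By \eqref{eq:gain}, its expectation is at least $-\log M+A\,\tE[\tau]$, where $A=R-E-(5+R)\epsilon\le R$. Since $(1-\epsilon)n\le\tE[\tau]\le n$, we have $A\,\tE[\tau]\ge n(A-\epsilon R)$, whatever the sign of $A$. Thus $\PP[\mathcal A]\ge\exp(-n(E+(5+2R)\epsilon))$, which implies \eqref{eq:stop}.
\end{proof}

\subsection{A Test Without Cancellation}

Let $\mathfrak E$ consist of the experiments
\begin{align}\label{eq:exp}
\Gamma_k(i,y)=\frac{W(y|x_k(i))}{|\mathcal I|},\qquad
\Gamma_0(i,y)=\frac{Q(y)}{|\mathcal I|},\qquad (i,y)\in\mathcal I\times\cY,
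\end{align}
for all finite nonempty sets $\mathcal I$ and all arrays $(x_k(i))$. This class is admissible with profile $\log G_\lambda^*$. Indeed, (A1) holds with $d=\min_x\|W(\cdot|x)-Q\|_1$, and (A2) holds with $\omega$ uniform and $K=|\cY|$. For (A3), let $P_i$ be the law of $x_k(i)$ when $k\sim q$. Then
\[
G_\lambda(q,\Gamma)=\frac1{|\mathcal I|}\sum_iG_\lambda(P_i,W),\qquad
\Big\|\sum_kq_k\Gamma_k-\Gamma_0\Big\|_1=\frac1{|\mathcal I|}\sum_i\|P_iW-Q\|_1 .
\]
By compactness, there is $\delta'>0$ such that $\|PW-Q\|_1\le\delta'$ implies $G_\lambda(P,W)\ge e^{-\xi/2}G^*_\lambda$. Markov's inequality then gives (A3) with $\delta=(1-e^{-\xi/2})\delta'$.

For any code, the observations $Z_t=(U_t,Y_t)$ form a sequential model over $\mathfrak E$, with $\mathcal I$ the set of positions not yet used. Let $\PP_0$ be the law under which the positions are drawn in the same way and the outputs are i.i.d.\ $Q$, independently of the positions. Then $\Delta_n(\sC)$ is the total variation distance between the laws of $Z^n$ under $\PP$ and $\PP_0$.

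The following lemma, proved in Appendix~\ref{app:sample}, says that even moments remain almost nonnegative when sampling without replacement.

\begin{lemma}\label{lem:sample}
Let $v_1,\dots,v_L\in[-1,1]$ have average $\bar v$. Let $m\le L/2$ be a positive even integer, and let $\eta\ge2\sqrt{m/L}$. For a uniformly random $m$-subset $\mathcal S$ of $[L]$,
\begin{align}
\E\prod_{i\in\mathcal S}v_i\ge\big[|\bar v|-\eta\big]_+^m-(4\eta)^m .
\end{align}
\end{lemma}

We choose the constants in the following order. First take $\kappa$ from Proposition~\ref{prop:stop}, with rate $R+\gamma$ and slack $\gamma$. Next choose $\mu\in(0,1/4)$ such that
\[
R\le(1-2\mu)(R+\gamma),\qquad 2\mu\log(4/\kappa)\le\gamma .
\]
Finally choose $\eta\in(0,\kappa/4]$ and then $\sigma\in(0,1/2]$ such that
\[
(4\eta)^\mu\le e^{-(\Esp(R)+4\gamma)},\qquad 2\sqrt{\sigma/(1-\sigma)}\le\eta .
\]

Let $n\le\sigma N$ be large, and let $m\in[\mu n,2\mu n]$ be even. Since $M\le e^{(n-m)(R+\gamma)}$, Proposition~\ref{prop:stop} applies to the first $n-m$ observations. It gives $\tau\le n-m$ and probes for which
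\begin{align}\label{eq:mass}
\PP\big[|r_J^H(\varphi^H)|\ge\kappa\big]\ge e^{-n(\Esp(R)+2\gamma)} .
\end{align}
Center the probe at each position, and apply it to the next $m$ observations:
\[
\psi(i,y)=\frac12\Big(\varphi^H(i,y)-\sum_{y'}Q(y')\varphi^H(i,y')\Big),\qquad
\Psi=\prod_{t=1}^m\psi(Z_{\tau+t}).
\]
Then $|\Psi|\le1$, and $\Psi$ has mean zero under $\PP_0$. Hence $\Delta_n(\sC)\ge\E[\Psi]$.

Condition on $J=k$ and $H$. For each unused position $i$, put $v_i=\sum_yW(y|x_k(i))\psi(i,y)$. These numbers lie in $[-1,1]$ and have average $r_k^H(\varphi^H)/2$. There are $L\ge N-n$ of them, so $m\le L/2$ and $2\sqrt{m/L}\le\eta$. The conditional mean of $\Psi$ is exactly the expectation in Lemma~\ref{lem:sample}. Together with \eqref{eq:mass}, this yields
\begin{align*}
\Delta_n(\sC)&\ge(\kappa/4)^me^{-n(\Esp(R)+2\gamma)}-(4\eta)^m\\
&\ge e^{-n(\Esp(R)+3\gamma)}-e^{-n(\Esp(R)+4\gamma)}\\
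&\ge e^{-n(\Esp(R)+4\gamma)}
\end{align*}
for large $n$. Replacing $\gamma$ by $\gamma/4$ proves \eqref{eq:main}. The limit \eqref{eq:exact} follows from Section~\ref{sec:lower}, Remark~\ref{rem:critical} and the continuity of $\Esp$.

To prove Corollary~\ref{cor:ens}, extend the random code to $N=n^2$ i.i.d.\ columns. The expected sampled distance of the long code equals the expected distance of the original one. Theorem~\ref{thm:main} applies to every realization of the long code. \hfill$\blacksquare$

\section{Proofs of the Upper Bounds in Theorems~\ref{thm:erase}--\ref{thm:gauss}}\label{sec:others}

\subsection{Heavily Erased Channels}

Fix $\theta_0\in(0,1)$ and $\gamma>0$. By \eqref{eq:Gerase}, the non-degenerate pair $(W_{\theta_0},Q_{\theta_0})$ has profile
\[
F_0=\log(1+\theta_0F)\ge\theta_0F-\theta_0^2|\cY|^2 .
\]
Apply Theorem~\ref{thm:main} to this pair, with rate $\theta_0R+\gamma$ and slack $\gamma$, and let $\theta\le\sigma\theta_0$.

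Take any $(N,\lceil e^{N\theta R}\rceil)$ code. Its distance over $W_\theta$ is the average, over the set of unerased positions, of the distance over $W$ on that set. We may generate this set by keeping each position with probability $\theta/\theta_0$, and then keeping each survivor with probability $\theta_0$. The distance is therefore $\E[\Delta_{N'}(\sC)]$, where $N'$ is binomial with parameters $(N,\theta/\theta_0)$ and $\Delta$ is computed for $W_{\theta_0}$.

Put $n=\lfloor N\theta/\theta_0\rfloor$. The sampled distance is nondecreasing in the number of samples, and $N'\ge n$ with probability at least $1/2$. For large $N$, we also have $M\le e^{n(\theta_0R+\gamma)}$. Theorem~\ref{thm:main} gives
\[
\frac{E^+(\theta R;W_\theta,Q_\theta)}\theta\le\frac{\Esp^{F_0}(\theta_0R)+2\gamma}{\theta_0}
\le\Esp^F(R)+\theta_0|\cY|^2+\frac{2\gamma}{\theta_0}.
\]
Let $\theta$, $\gamma$ and $\theta_0$ tend to zero, in that order. \hfill$\blacksquare$

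\subsection{The Poisson Channel}

Fix a small $\ell>0$, and let $n=\lfloor T/\ell\rfloor$. Given a code, partition $[0,T]$ into finitely many measurable cells on which all waveforms are constant. Let $w_i$ be the fraction of time in cell $i$, and let $\bar x_k=\sum_iw_ix_k(i)$.

Independently assign each arrival to one of $n$ colors, each with probability $\ell/T$, and discard it with the remaining probability. Given the message, the color classes are i.i.d.\ Poisson processes. The same is true under the target. If color $t$ has exactly one arrival, let $Z_t$ be its cell. Otherwise let $Z_t=\varnothing$. This processing cannot increase the total variation distance. It produces $n$ independent uses of the experiment
\[
\Gamma_k(i)=\ell w_ix_k(i)e^{-\ell\bar x_k},\qquad\Gamma_0(i)=\ell w_ic\,e^{-\ell c},
\]
with the remaining mass on $\varnothing$.

We check that these experiments form an admissible class. All implied constants depend only on $a,b,c$. For small $\ell$, (A1) holds with $d=\ell(\min\{c-a,b-c\}-2\ell b^2)$. Condition (A2) holds with $K=2$, $\omega(\varnothing)=1/2$ and $\omega(i)=w_i/2$.

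For (A3), suppose that $\|\sum_kq_k\Gamma_k-\Gamma_0\|_1\le\ell^2$, and let $\pi_i=q\{k:x_k(i)=b\}$. Then $\sum_iw_i|\pi_i-\pi|=O(\ell)$. For every $\lambda\ge1$,
\[
\big((1-\pi_i)a^\lambda+\pi_ib^\lambda\big)^{1/\lambda}\ge\min\{1,\pi_i/\pi\}\,(F(\lambda)+c).
\]
The cells therefore contribute at least $\ell(F(\lambda)+c)-O(\ell^2)$ to $G_\lambda(q,\Gamma)$. By Jensen's inequality, $\varnothing$ contributes at least $\sum_kq_k\Gamma_k(\varnothing)\ge1-\ell c-\ell^2$. Since $G_\lambda\ge1$ and $F\le b$, condition (A3) holds with the profile $F_\ell=[\ell F-K_1\ell^2]_+$, for a constant $K_1$.

Apply Proposition~\ref{prop:stop} to the first $n-2$ observations, with rate $\ell R+\gamma$ and slack $\gamma$. Put $\psi=(\varphi^H-\E_{\Gamma_0}\varphi^H)/2$, and use the test $\psi(Z_{\tau+1})\psi(Z_{\tau+2})$. Its mean under the target is zero. Its mean given $(J,H)$ is $r_J(\varphi^H)^2/4\ge0$. For large $T$, the distance is thus at least
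\[
\frac{\kappa^2}4\exp\big(-n(\ell\Esp^F(R)+K_1\ell^2+2\gamma)\big).
\]
The exponent per unit time is at most $\Esp^F(R)+K_1\ell+2\gamma/\ell$. Let $\gamma\downarrow0$ and then $\ell\downarrow0$. \hfill$\blacksquare$

\subsection{The Gaussian Channel}

Here the tilted channel is explicit, and a quadratic test also handles the rates above the critical rate. Let $S=2CT$. Projecting onto the span of the waveforms reduces the observation to $Y_S=Se_J+B_S$, where $e_1,\dots,e_M$ are unit vectors and $B$ is now a finite-dimensional Brownian motion. Adding an independent Brownian bridge does not change the distance. We may therefore observe $Y_t=te_J+B_t$ for $0\le t\le S$. Under the target $\PP_0$, the drift is zero. Define
\[
w_k(t)=\frac1Me^{\langle e_k,Y_t\rangle-t/2},\qquad \mathsf H_t=\sum_kw_k(t)e_ke_k^{\mathsf T}.
\]

Fix $t\le S-1$. Let $\xi=Y_{t+1}-Y_t$ and $\mathsf A=\mathsf H_t/\|\mathsf H_t\|_{\mathrm F}$, where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. Given the past, the statistic $\xi^{\mathsf T}\mathsf A\xi-\tr\mathsf A$ has mean zero under the target and mean $e_k^{\mathsf T}\mathsf Ae_k$ under message $k$. Its mean under the code is therefore $\E_0\|\mathsf H_t\|_{\mathrm F}$. Under each of these conditional laws, it has exponential tails with absolute constants, by the Hanson--Wright inequality \cite{rv}. Clipping it at $\pm S^2$ shows that the distance $\Delta$ of the code satisfies
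\begin{align}\label{eq:hess}
S^2\Delta\ge\E_0\|\mathsf H_t\|_{\mathrm F}-e^{-\Omega(S^2)} .
\end{align}

For $\lambda\in(1,2]$, let $\tP$ be the law under which the drift is $\lambda e_J$, and let $m_t=\tE[e_J\,|\,Y_s,\,s\le t]$. Write $D_t$ for the relative entropy between $\tP$ and $\PP_0$ on the observations up to time $t$. Duncan's formula \cite{duncan} gives
\begin{align}\label{eq:duncan}
D_t=\frac{\lambda^2}2\int_0^t\tE|m_s|^2ds,\qquad \frac{\lambda^2t}{2}-D_t=I(J;(Y_s)_{s\le t})\le\log M,
\end{align}
with the mutual information computed under $\tP$. Fix $\epsilon\in(0,1)$.

\emph{Case 1: $\tE|m_t|^2\ge\epsilon$ for some $t\le S-1$.} Since $\tE\langle m_t,e_J\rangle=\tE|m_t|^2$, the event $\langle m_t,e_J\rangle\ge\epsilon/2$ has $\tP$-probability at least $\epsilon/2$. Under $\tP$, the log-likelihood ratio between $\tP$ and the true law, for $J$ and the observations up to time $t$, is Gaussian. Its mean is $(\lambda-1)^2t/2$ and its variance is at most $S$. Changing measure and using $|m_t|\le1$, we obtain
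\begin{align}\label{eq:g1}
\E_0\|\mathsf H_t\|_{\mathrm F}\ge\E_0[m_t^{\mathsf T}\mathsf H_tm_t]=\E\langle m_t,e_J\rangle^2\ge e^{-(\lambda-1)^2CT-o(T)},
\end{align}
uniformly over codes.

\emph{Case 2: $\tE|m_t|^2<\epsilon$ for all $t\le S-1$.} Then $D_{S-1}\le\epsilon\lambda^2(S-1)/2$.

Suppose that $C<R<4C$. Choose $\lambda\in(\sqrt{R/C},2)$ and then $\epsilon$ with $(1-\epsilon)\lambda^2C>R$. For large $T$, Case 2 contradicts \eqref{eq:duncan}. So \eqref{eq:hess} and \eqref{eq:g1} bound the exponent by $(\lambda-1)^2C$. Let $\lambda\downarrow\sqrt{R/C}$.

Suppose that $R\ge4C$, and take $\lambda=2$. Case 1 bounds the exponent by $C\le R/2-C$. In Case 2, put $t=S-1$, and let $L=M^{-1}\sum_ke^{2\langle e_k,Y_t\rangle-2t}$ be the likelihood ratio of $\tP$ to $\PP_0$ on the observations up to time $t$. Then
\[
\|\mathsf H_t\|_{\mathrm F}^2=\sum_{j,k}w_j(t)w_k(t)\langle e_j,e_k\rangle^2\ge\sum_kw_k(t)^2=\frac{e^tL}{M}.
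\]
Also, $\E_0\sqrt L=\tE[L^{-1/2}]\ge e^{-D_t/2}\ge e^{-\epsilon S}$. By \eqref{eq:hess}, the exponent is at most $R/2-C+2\epsilon C$. Let $\epsilon\downarrow0$. \hfill$\blacksquare$

\section{Comparison of Optimal Block Codes with Random Codes}\label{sec:comp}

This section proves Theorem~\ref{thm:beat}. Codewords with unusually many nonzero symbols dominate the random coding error. When $\beta$ is small, the number of nonzero symbols has little effect on the output once their signs are averaged out. We can therefore remove those codewords while preserving many moments of the input distribution. A related use of moment matching appears in \cite{wuverdu}.

For $0<\beta<1$, the channel is positive. Its output distribution determines $\E X$ and $\E g(X)$, so it is invertible. It also satisfies $QW=Q$.

\subsection{Preliminary Estimates}

Let $P_t(x)=Q(x)(1-tg(x))$. At $\beta=0$,
\[
G_\lambda(P_t,W)=\frac12+\frac12\Big(1+\frac{1-t}2(u_\lambda-1)\Big)^{1/\lambda},\qquad
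u_\lambda=\frac{(3/2)^\lambda+(1/2)^\lambda}2 .
\]
The function $u_\lambda$ is strictly convex, and $u_0=u_1=1$. Thus $(u_\lambda-1)/(\lambda-1)$ is bounded away from zero on $(1,2]$. Since $\log G_1$ vanishes identically, $I_\lambda(P_t,W)$ is real-analytic in $(\lambda,t,\beta)$ near $[1,2]\times\{0\}\times\{0\}$. Its $t$-derivative is negative on that compact set. Hence there are $c_1>0$, $t_0\in(0,1/2]$ and $K_2<\infty$ such that, for all small $\beta$, all $\lambda\in[1,2]$ and all $t\in[0,t_0]$,
\begin{align}\label{eq:slope}
I_\lambda(P_t,W)\le I_\lambda(Q,W)-c_1t,\qquad|\partial_\lambda I_\lambda(Q,W)|\le K_2 .
\end{align}

For $R\ge3$, round the input distribution $Q^n$ to multiples of $1/M$. The resulting code has distance at most $3^n/M$. Since $\Er(R)\le R/2$, this gives $E^-(R;W,Q)\ge R-\log3\ge\frac54\Er(R)$.

Now suppose that $I_1(Q,W)<R<3$, and let $\lambda\in(1,2]$ attain $\Er(R)$. If $\lambda<2$, stationarity gives $R-I_\lambda=\lambda^2\hl\,\partial_\lambda I_\lambda$. If $\lambda=2$, then $\Er(R)\le3/2=6\hl^2$. In either case,
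\begin{align}\label{eq:small}
\Er(R)\le K_3\hl^2,\qquad K_3=\max\{4K_2,6\}.
\end{align}
Put $c_2=\min\{c_1/6,t_0\}$ and $t=c_2\hl$.

\subsection{The Code}

Boppana, H\aa stad, Lee and Viola \cite{bhlv} proved the following. There is an absolute constant $c_0>0$ such that, for $t\in(0,1]$ and large $n$, some distribution $\nu$ on $\{-1,1\}^n$ is supported on $\{|\sum_ib_i|\le tn\}$ and is uniform on every set of $m=\lfloor c_0t^2n\rfloor$ coordinates. Averaging over permutations makes $\nu$ exchangeable. The standard lower bound on the size of a type class then gives
\begin{align}\label{eq:density}
2^n\nu(b^n)\le(n+1)e^{nt^2}.
\end{align}

Draw $b^n\sim\nu$. Set $X_i=0$ if $b_i=-1$, and let $X_i$ be an independent uniform sign otherwise. Call the resulting input distribution $\widetilde P$.

Given $b_i$, the output has law $Q(y)(1+\beta b_ig(y))$. Under $Q^n$, the variables $g(Y_i)$ are independent uniform signs. Write $\hat\nu(\mathcal S)=\E_\nu\prod_{i\in\mathcal S}b_i$. The Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:density} give
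\begin{align}\label{eq:bias}
\|\widetilde PW^n-Q^n\|_1^2\le\sum_{|\mathcal S|>m}\beta^{2|\mathcal S|}\hat\nu(\mathcal S)^2\le\beta^{2m}(n+1)e^{nt^2}.
\end{align}
This distance has exponent at least $c_2^2\hl^2(c_0\log(1/\beta)-1/2)$. By \eqref{eq:small}, that is at least $2\Er(R)$ once $\beta$ is below a threshold that does not depend on $R$.

It remains to approximate $\widetilde PW^n$ by a code. On the support of $\widetilde P$, we have $\sum_ig(x_i)\le tn$. The inequality $-\log(1-u)\le u+u^2$ for $|u|\le1/2$ shows that $Q^n(x^n)\le e^{2nt^2}P_t^n(x^n)$ there. With \eqref{eq:density}, this gives $\widetilde P\le(n+1)e^{3nt^2}P_t^n$.

Draw $M=\lceil e^{nR}\rceil$ codewords independently from $\widetilde P$. By Lemma~\ref{lem:rc}, some realization has an output distribution within
\[
4(n+1)\exp\big(-n[\hl(R-I_\lambda(P_t,W))-3t^2]\big)
\]
of $\widetilde PW^n$. By \eqref{eq:slope}, \eqref{eq:small} and the choice of $t$, this exponent is at least
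\[
\Er(R)+c_1\hl t-3t^2\ge\Er(R)+\frac{c_1c_2}2\hl^2\ge\Big(1+\frac{c_1c_2}{2K_3}\Big)\Er(R).
\]
Combining this with \eqref{eq:bias} by the triangle inequality proves the theorem, with $c_*=\min\{1/4,\,c_1c_2/(2K_3)\}$. \hfill$\blacksquare$

\appendices

\section{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

Put $s_{\max}=E/\epsilon$ and $B=(K/\epsilon)^{s_{\max}}$. For $1\le j\le j_0=\lceil R/\epsilon\rceil$, let $\lambda_j=1+E/(j\epsilon)$. Take $\delta_j$ from (A3), with order $\lambda_j$ and $\xi=\hl_j\epsilon$. Choose $\kappa_0>0$ so that $\kappa_0\sum_j\delta_j^{-1}\le\epsilon$.

Let $\mathcal V$ be the set of tuples $(V_k)$ that satisfy \eqref{eq:cost}. Let $\mathcal R$ be the set of distributions $\rho\ge\epsilon\omega$, with $\omega$ as in (A2). Both sets are compact and convex. The function
\[
f(V,\rho)=\sum_kq_k\sum_zV_k(z)\log\frac{\Gamma_k(z)}{\rho(z)}
\]
is continuous, linear in $V$ and convex in $\rho$. We claim that
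\begin{align}\label{eq:claim}
\max_{V\in\mathcal V}f(V,\rho)\ge R-E-(3+R)\epsilon\qquad\text{for every }\rho\in\mathcal R .
\end{align}
Given the claim, the minimax theorem provides a single $V$ that satisfies this bound for all $\rho$. Take $\rho=(1-\epsilon)\bar V+\epsilon\omega$. Since $\bar V\le\rho/(1-\epsilon)$ and $\log(1-\epsilon)\ge-2\epsilon$, this proves \eqref{eq:gain}.

To prove the claim, fix $\rho$. We first show that few messages are close to it. Define
\[
\mathcal B_j=\{k:D_{\lambda_j}(\Gamma_k\|\rho)<F(\lambda_j)/\hl_j-\epsilon\}.
\]
Suppose that $q(\mathcal B_j)>0$. Let $q'$ be $q$ conditioned on $\mathcal B_j$, and write $\lambda=\lambda_j$. H\"older's inequality gives
\[
G_\lambda(q',\Gamma)^\lambda\le\sum_kq_k'\sum_z\Gamma_k(z)^\lambda\rho(z)^{1-\lambda}<e^{\lambda F(\lambda)-(\lambda-1)\epsilon}.
\]
Thus $\log G_\lambda(q',\Gamma)<F(\lambda)-\hl\epsilon$, and (A3) forces $\|\sum_kq_k'\Gamma_k-\Gamma_0\|_1>\delta_j$. By \eqref{eq:subset}, $q(\mathcal B_j)\le\kappa_0/\delta_j$. The union $\mathcal B$ of these sets therefore has $q$-mass at most $\epsilon$.

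Next we tilt each $\Gamma_k$ away from $\rho$. For $0\le s\le s_{\max}$, let
\[
V_{k,s}(z)=\Gamma_k(z)\Big(\frac{\Gamma_k(z)}{\rho(z)}\Big)^se^{-sD_{1+s}(\Gamma_k\|\rho)}
\]
on the support of $\Gamma_k$. Since $\Gamma_k/\rho\le K/\epsilon$ and R\'enyi divergence is nonnegative, $V_{k,s}\le B\Gamma_k$. Let $s_k$ be the largest $s\le s_{\max}$ with $D(V_{k,s}\|\Gamma_k)\le E$. By continuity, $s_k>0$, and either this divergence equals $E$ or $s_k=s_{\max}$. Put $V_k=V_{k,s_k}$. In both cases,
\begin{align}\label{eq:row}
A_k:=\sum_zV_k(z)\log\frac{\Gamma_k(z)}{\rho(z)}
=\frac{D(V_k\|\Gamma_k)}{s_k}+D_{1+s_k}(\Gamma_k\|\rho)
\ge\frac E{s_k}+D_{1+s_k}(\Gamma_k\|\rho)-\epsilon .
\end{align}
The middle expression also shows that $A_k\ge0$.

Let $k\notin\mathcal B$, and put $j=\lceil E/(\epsilon s_k)\rceil$. If $j>j_0$, then $E/s_k\ge R$, so $A_k\ge R-\epsilon$. Otherwise, $\lambda_j\le1+s_k$ and $E/s_k\ge E/(\lambda_j-1)-\epsilon$. R\'enyi divergence is nondecreasing in its order, so \eqref{eq:row} gives
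\[
A_k\ge\frac E{\lambda_j-1}+\frac{F(\lambda_j)}{\hl_j}-3\epsilon\ge R-E-3\epsilon .
\]
The last step uses $E\ge\hl_jR-F(\lambda_j)$. Averaging over $q$, we obtain
\[
f(V,\rho)=\sum_kq_kA_k\ge(1-\epsilon)[R-E-3\epsilon]_+\ge R-E-(3+R)\epsilon,
\]
which is \eqref{eq:claim}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

We use the classical bound on the zeros of Krawtchouk polynomials \cite{lev}, and include its short proof. Suppose first that all $v_i\in\{-1,1\}$. Let $s=\sum_iv_i$, and let $f_j$ be the average of the products over $j$-subsets. Multiplying such a product by $s$ and averaging gives
\[
sf_j=(L-j)f_{j+1}+jf_{j-1}.
\]
Hence $p_j=L(L-1)\cdots(L-j+1)f_j$ satisfies
\[
p_0=1,\qquad p_1=s,\qquad p_{j+1}=sp_j-j(L-j+1)p_{j-1}.
\]
As a polynomial in $s$, $p_m$ is therefore the characteristic polynomial of a symmetric tridiagonal matrix. Its diagonal is zero, and its off-diagonal entries are $\sqrt{j(L-j+1)}\le\sqrt{mL}$. The zeros of $p_m$ are thus real and at most $2\sqrt{mL}$ in absolute value, and
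\[
f_m=\frac{L^m}{L(L-1)\cdots(L-m+1)}\prod_{j=1}^m(\bar v-\zeta_j),\qquad|\zeta_j|\le\eta .
\]
The prefactor lies in $[1,2^m]$. If $|\bar v|\ge\eta$, then $f_m\ge(|\bar v|-\eta)^m$, because $m$ is even. Otherwise, $|f_m|\le(4\eta)^m$. This proves the lemma for signs.

For general $v_i$, replace each by an independent random sign with mean $v_i$. The expectation of a product over distinct indices is unchanged. The function $u\mapsto[|u|-\eta]_+^m$ is convex, so Jensen's inequality completes the proof. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{wyner} A. D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.
\bibitem{hayashi06} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
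\bibitem{cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{hanverdu} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{hayashi13} M. Hayashi, ``Tight exponential analysis of universally composable privacy amplification and its applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{parizi} M. Bastani Parizi, E. Telatar, and N. Merhav, ``Exact random coding secrecy exponents for the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{yutan} L. Yu and V. Y. F. Tan, ``R\'enyi resolvability and its applications to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{yc} S. Yagli and P. Cuff, ``Exact exponent for soft covering,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{yassaee} M. H. Yassaee, ``Almost exact analysis of soft covering lemma via large deviation,'' in \emph{Proc. IEEE ISIT}, 2019.
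\bibitem{chenggao} H.-C. Cheng and L. Gao, ``Error exponent and strong converse for quantum soft covering,'' arXiv:2202.10995.
\bibitem{cglq} H.-C. Cheng, L. Gao, S.-B. Li, and H. Qiu, ``Exponential analysis for trace-distance errors in quantum information theory,'' arXiv:2611.34468.
\bibitem{wh} S. Watanabe and M. Hayashi, ``Strong converse and second-order asymptotics of channel resolvability,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{hpw} X. He, S. S. Pradhan, and A. Winter, ``On the strong converse exponent and error exponent of the classical soft covering,'' arXiv:2409.18307.
\bibitem{sgb} C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels. I,'' \emph{Information and Control}, vol. 10, 1967.
\bibitem{haroutunian} E. A. Haroutunian, ``Bounds for the exponent of the probability of error for a semicontinuous memoryless channel,'' \emph{Probl. Peredachi Inf.}, vol. 4, 1968.
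\bibitem{fpv} V. Feldman, W. Perkins, and S. Vempala, ``On the complexity of random satisfiability problems with planted solutions,'' \emph{SIAM J. Comput.}, vol. 47, 2018.
\bibitem{raz} R. Raz, ``A time-space lower bound for a large class of learning problems,'' in \emph{Proc. IEEE FOCS}, 2017.
\bibitem{df} P. Diaconis and D. Freedman, ``Finite exchangeable sequences,'' \emph{Ann. Probab.}, vol. 8, 1980.
\bibitem{ow} L. H. Ozarow and A. D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell Lab. Tech. J.}, vol. 63, 1984.
\bibitem{stv} S. Shamai, \.I. E. Telatar, and S. Verd\'u, ``Fountain capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{sibson} R. Sibson, ``Information radius,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol. 14, 1969.
\bibitem{vbe} B. von Bahr and C.-G. Esseen, ``Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$,'' \emph{Ann. Math. Statist.}, vol. 36, 1965.
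\bibitem{rv} M. Rudelson and R. Vershynin, ``Hanson--Wright inequality and sub-Gaussian concentration,'' \emph{Electron. Commun. Probab.}, vol. 18, 2013.
\bibitem{duncan} T. E. Duncan, ``On the calculation of mutual information,'' \emph{SIAM J. Appl. Math.}, vol. 19, 1970.
\bibitem{wuverdu} Y. Wu and S. Verd\'u, ``The impact of constellation cardinality on Gaussian channel capacity,'' in \emph{Proc. Allerton Conf.}, 2010.
\bibitem{bhlv} R. Boppana, J. H\aa stad, C. H. Lee, and E. Viola, ``Bounded independence versus symmetric tests,'' \emph{ACM Trans. Comput. Theory}, vol. 11, 2019.
\bibitem{lev} V. I. Levenshtein, ``Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, 1995.
\end{thebibliography}

\end{document}
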